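# On Extraction of All Twelve Compton Form Factors from a Single Longitudinally Polarized DVCS Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local extraction of Compton form factors (CFFs) from $e+p\to e+p+\gamma$ using one spin configuration, with the electron and proton spins both along the beam. We prove that its azimuthal distribution at three beam energies determines all twelve complex Compton amplitudes, outside an algebraic set of measure zero. No transversely polarized target, positron beam or twist expansion is needed, and two energies are not enough. If the photon helicity is conserved, as in the twist-two approximation, one energy generically determines the eight real CFFs, and two energies always determine them through an explicit linear formula.

**Keywords:** DVCS; GPD; Compton form factors

## 1 Introduction

Generalized parton distributions (GPDs) describe how quarks and gluons carry the angular momentum of the nucleon and how they are arranged in space [1–3]. They are probed in deeply virtual Compton scattering (DVCS) through the CFFs. The twist-two approximation involves four complex CFFs, $\{\mathcal H,\mathcal E,\widetilde{\mathcal H},\widetilde{\mathcal E}\}$. At finite $Q^2$ there are twelve, since the photon helicity can also change by one or two units [4].

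This paper concerns local extraction, in which the CFFs at one point $(x_B,t,Q)$ are treated as free numbers. We ask how few measurements determine them uniquely. We work at lowest order in QED, neglect the electron mass and take the elastic form factors as known.

Local fits were pioneered in [5,6], building on the harmonic analysis of [7,8]. Shiells, Guo and Ji [9] recovered all eight real twist-two CFFs from pseudo-data for eight cross sections, four of which require a transversely polarized target. They did not prove uniqueness, and their fit developed further minima when the bounds on the CFFs were widened sufficiently. Degenerate solutions have since been documented in [10,11].

More recently, Qiu, Sato and Yu [12] identified eight asymmetries that correspond to the eight twist-two unknowns at leading power, again using transverse polarization. Ranjan, Le and Keller [13] studied the Jacobian numerically for observables with at most longitudinal polarization. On the experimental side, Hall A has included helicity-flip amplitudes in fits to data at several beam energies [14,15]. To our knowledge, it has not been shown that the full amplitude can be determined without a transverse target.

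We show that a single spin configuration is sufficient. The proof uses three ideas with earlier roots:

- A target polarized along the beam has a spin component transverse to the virtual photon. Diehl and Sapeta [16] analyzed this effect and its energy dependence.
- The Bethe-Heitler (BH) propagators help to separate the interference from the squared DVCS term [8]. We use them by continuing the cross section to their complex zeros.
- Generic uniqueness for quadratic measurements can be studied by counting dimensions, as in phase retrieval [17,18].

Our contribution is to carry out this count for the exact photon electroproduction amplitude, at every nondegenerate kinematical point.

Section 2 puts the cross section in a compact exact form. Section 3 reduces it to linear and quadratic constraints, with the outcome summarized in Table 1. Section 4 proves the extraction results and discusses their limits, and Section 5 concludes. The amplitudes are derived in the Appendices.

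## 2 Review of DVCS Observables

Exact cross sections for all polarizations are available in [4], and their kinematical corrections are discussed in [19,20]. We need the structure of the amplitude before squaring, which is conveniently obtained with standard spinor methods [21].

### 2.1 Kinematics

Consider $e(k)+N(p)\to e(k')+N(p')+\gamma(q')$, and define

$$q=k-k',\quad \Delta=p'-p,\quad t=\Delta^2,\quad \tau=-\frac{t}{4M^2},\quad \gamma=\frac{2Mx_B}{Q}.$$

In the target rest frame, take the third axis along $\mathbf q$ and put $\mathbf q'$ at azimuth zero and polar angle $\theta_\gamma$. Let $(\theta_k,\phi)$ be the angles of the beam. We use the variables

$$\kappa=\frac{\gamma}{1+\sqrt{1+\gamma^2}},\qquad z=re^{i\phi}=\frac{\tan(\theta_k/2)}{\kappa}\,e^{i\phi},\qquad z_0=\frac{\tan(\theta_\gamma/2)}{\kappa}. \tag{2.1}$$

The numbers $0<\kappa<1$ and $z_0$ depend only on $(x_B,t,Q)$. The beam energy is

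$$E_b=\frac{Q\,(1+\kappa^2r^2)}{2\kappa\,(1-r^2)},\qquad 0<r<1, \tag{2.2}$$

so each energy corresponds to one circle $|z|=r$.

Throughout the paper we assume that:

- $\mathbf q'$ is not collinear with $\mathbf q$, so $0<z_0<\infty$;
- $t\neq-Q^2$, which is equivalent to $z_0\neq1$;
- $G_E(t)$ and $G_M(t)$ are not both zero;
- the beam energies are distinct and have $r\neq z_0,1/z_0$, so the photon is never collinear with an electron.

### 2.2 Cross Section and Compton Form Factor Dependence

For a right-handed electron and an outgoing photon of positive helicity, the Compton amplitude is a $2\times2$ matrix in nucleon spin space,

$$V(z)=V_0+V_1z+V_2z^2 .$$

The three terms correspond to the three helicities of the virtual photon. Their twelve entries are the twelve independent amplitudes, and parity fixes the other photon helicity. The BH amplitude involves a known quadratic matrix polynomial $B(z)$ with real coefficients.

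Define

$$\lambda(z)=\begin{pmatrix}1\\ \kappa z\end{pmatrix},\quad \mu(z)=\begin{pmatrix}-\kappa z\\ 1\end{pmatrix},\quad \psi_+=V(z)\lambda(z),\quad \psi_-=z^2V(1/z)\mu(z), \tag{2.3}$$

and define $\beta_\pm$ from $B$ in the same way. Appendices A and B show that the cross section with both spins along the beam is exactly

$$\sigma^{\uparrow\uparrow}=\mathcal W(r)\left[\Big\|\psi_++\frac{1-r^2}{D}\beta_+\Big\|^2+\Big\|\psi_-+\frac{1-r^2}{\bar D}\beta_-\Big\|^2\right], \tag{2.4}$$

where $\mathcal W(r)>0$ is known and

$$D=(z-z_0)(1-z_0\bar z),\qquad \bar D=(\bar z-z_0)(1-z_0z).$$

We combine $\psi=(\psi_+,\psi_-)=\sum_{j=0}^3\psi_jz^j$ into a cubic polynomial with values in $\mathbb C^4$. If $V_j$ has columns $(v_j,v_j')$, then

$$\begin{aligned}\psi_+&=v_0+(v_1+\kappa v_0')z+(v_2+\kappa v_1')z^2+\kappa v_2'z^3,\\ \psi_-&=v_2'+(v_1'-\kappa v_2)z+(v_0'-\kappa v_1)z^2-\kappa v_0z^3 .\end{aligned}$$

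Since $1+\kappa^2\ne0$, the twelve components of $\psi_0,\psi_1,\psi_2$ are equivalent to the twelve amplitudes. The last coefficient is fixed by

$$\psi_3=\kappa\,\Omega\psi_0,\qquad \Omega(a,b)=(b,-a),\qquad a,b\in\mathbb C^2. \tag{2.5}$$

The polynomial $\beta=(\beta_+,\beta_-)$ obeys (2.5) as well.

We will need four real vectors,

$$u=\beta_+(z_0),\qquad w=\beta_-(1/z_0),\qquad g_\pm=\beta_\pm(0).$$

Appendix B proves that

$$u\text{ and }w\text{ are linearly independent},\qquad g_+\neq0. \tag{2.6}$$

By the *twist-two approximation* we mean conservation of the photon helicity in the frame where the two photons are collinear, which is the convention of [19]. In this case

$$V(z)=(1-z_0z)^2A. \tag{2.7}$$

The four entries of the constant matrix $A$ are equivalent to $\mathcal H,\mathcal E,\widetilde{\mathcal H},\widetilde{\mathcal E}$ through the usual spinor parametrization [4,19]. Other conventions, including that of [9], differ by power corrections. The twelve-amplitude result below does not depend on any such choice.

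### 2.3 Polarization Observables

Complete polarization is not required in practice. For known nonzero polarizations $P_b$ and $P_t$ along the beam,

$$\sigma=\sigma^{UU}+P_b\sigma^{LU}+P_t\sigma^{UL}+P_bP_t\sigma^{LL}.$$

Parity makes the first and last terms even in $\phi$ and the other two odd. Reversing either spin therefore separates all four terms, and their sum is $\sigma^{\uparrow\uparrow}$.

### 2.4 Azimuthal Dependence

The product $D\bar D$ is proportional to the BH propagator factor $\mathcal P_1\mathcal P_2$. Following [8,9], we subtract the BH cross section and multiply by this factor:

$$S_r\equiv \frac{D\bar D}{\mathcal W}\,\sigma^{\uparrow\uparrow}_{\text{Tot-BH}}=D\bar D\,\psi^\dagger\psi+(1-r^2)\,(DK+\bar D\bar K), \tag{2.8}$$

where

$$K=\beta_+^\dagger\psi_++\psi_-^\dagger\beta_- .$$

This is a real trigonometric polynomial of degree at most five,

$$S_r=\sum_{l=-5}^{5}f_l(r)\,e^{il\phi}.$$

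Each energy thus supplies at most eleven real numbers, and eleven distinct angles determine them. We write $F(\psi)$ for the list of these numbers at all the energies used. It is a quadratic function of the amplitudes.

## 3 Reduced DVCS Observables

We now separate the information in $F$ into a linear and a quadratic part. No terms are dropped.

### 3.1 Linear Constraints

On a circle we have $\bar z=r^2/z$, so (2.8) extends to an identity between Laurent polynomials in $z$. The factor $\bar D$ vanishes at $z=r^2/z_0$ and at $z=1/z_0$, and at these points only the term $DK$ survives. Hence the two combinations of measured harmonics

$$R_1(r)=\frac{z_0\sum_l f_l\,(r/z_0)^l}{(1-r^2)(1-z_0^2)(r^2-z_0^2)},\qquad R_2(r)=\frac{z_0\sum_l f_l\,(rz_0)^l}{(1-r^2)(1-z_0^2)(1-r^2z_0^2)} \tag{3.1}$$

are real-linear in the amplitudes:

$$\begin{aligned}R_1(r)&=u^\dagger\psi_+(r^2/z_0)+\psi_-(z_0)^\dagger\beta_-(r^2/z_0),\\ R_2(r)&=w^\dagger\psi_-(r^2z_0)+\psi_+(1/z_0)^\dagger\beta_+(r^2z_0).\end{aligned} \tag{3.2}$$

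For $R_2$ we have taken a complex conjugate and used $f_{-l}=f_l^*$. Each energy gives four real linear constraints that are free of the squared DVCS term.

### 3.2 Quadratic Constraints

Call a variation $\delta\neq0$ *degenerate* if $F'(\psi)\delta=0$ for some $\psi$. Because $R_1$ and $R_2$ are linear functions of both the data and the amplitudes, the right-hand sides of (3.2) vanish on every degenerate $\delta$.

Let $\rho(\delta)$ be the real rank of the linear map

$$\psi\mapsto\psi^\dagger\delta+\delta^\dagger\psi,$$

with the result restricted to the measured circles. In the following lemma the amplitudes range over a real vector space of dimension $N$, which will be 8 or 24. A semialgebraic set is one defined by finitely many real polynomial equations and inequalities, and all dimensions are real.

**Lemma.** *Suppose that the degenerate variations are covered by finitely many semialgebraic sets $\mathcal C_j$, with $\dim\mathcal C_j<\rho(\delta)$ for every $\delta\in\mathcal C_j$. Then there is a proper real algebraic subset $Z$ of amplitude space such that every $\psi\notin Z$ has a constant $C$ with*

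$$\|\psi'-\psi\|\le C\,\|F(\psi')-F(\psi)\|\qquad\text{for all }\psi'. \tag{3.3}$$

*Proof.* Since $F$ is quadratic,

$$F(\psi+\delta)-F(\psi)=F'(\psi+\delta/2)\,\delta .$$

Fix $\delta\ne0$. Each of the equations $F(\psi+\delta)=F(\psi)$ and $F'(\psi)\delta=0$ is affine in $\psi$. It has no solution unless $\delta$ is degenerate, and otherwise its solutions form an affine space of dimension $N-\rho(\delta)$.

The pairs $(\psi,\delta)$ solving either equation therefore form a semialgebraic set of dimension at most $N-1$. Neither projection nor Zariski closure increases the dimension of a semialgebraic set [22]. The corresponding $\psi$ thus lie in a proper algebraic set $Z$.

For $\psi\notin Z$, no other amplitude has the same data, and $F'(\psi)$ is injective. Suppose that the ratio $\|F(\psi_n)-F(\psi)\|/\|\psi_n-\psi\|$ tends to zero along some sequence. The quadratic part of $F$ vanishes only at the origin, because a polynomial that vanishes on a circle is zero. Hence $\|F\|$ grows quadratically and the sequence is bounded. By uniqueness it converges to $\psi$. The normalized differences then accumulate at a nonzero null vector of $F'(\psi)$, which is a contradiction. ∎

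Equation (3.3) expresses both global uniqueness and stability. If the data have an error of norm $\epsilon$, every global least-squares minimizer lies within $2C\epsilon$ of the true amplitude, with no prior bounds on the CFFs.

We will also use an elementary fact. If a complex matrix $Y$ has two columns and rank $s$, then

$$X\mapsto X^\dagger Y+Y^\dagger X\quad\text{has real rank }4s-s^2. \tag{3.4}$$

Indeed, the image consists of the Hermitian forms on $\mathbb C^2$ whose restriction to $\ker Y$ vanishes, and these form a space of dimension $4-(2-s)^2$.

### 3.3 Compton Form Factor Map

Table 1 summarizes what will be proved. "Generic" means outside a proper algebraic subset, which is closed and has measure zero.

| Amplitude | Real unknowns | Energies | Outcome |
|---|---|---|---|
| Twist two | 8 | 1 | Generically unique, for all but at most one allowed energy |
| Twist two | 8 | 2 | Always unique, in closed form |
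| General | 24 | 2 | Generically not unique |
| General | 24 | 3 | Generically unique |

*Table 1. Information contained in the single cross section $\sigma^{\uparrow\uparrow}$ at fixed $(x_B,t,Q)$.*

## 4 Extraction Analysis

### 4.1 Twist-Two CFFs from Two Energies

With (2.7) we have $\psi_+=(1-z_0z)^2A\lambda$ and $\psi_-=(z-z_0)^2A\mu$. The second term in each line of (3.2) vanishes, leaving

$$\begin{aligned}U(r)&\equiv\frac{R_1(r)}{(1-r^2)^2}=u^\dagger A\,\lambda(r^2/z_0),\\ W(r)&\equiv\frac{R_2(r)}{z_0^2(1-r^2)^2}=w^\dagger A\,\mu(r^2z_0).\end{aligned} \tag{4.1}$$

Both are linear in $r^2$. Writing $U_i=U(r_i)$ and $W_i=W(r_i)$, and using (2.6), we can solve for $A$.

**Result 1.** *For every set of twist-two CFFs, $\sigma^{\uparrow\uparrow}$ at two energies gives*

$$A=\frac{1}{r_2^2-r_1^2}\begin{pmatrix}u^\dagger\\ w^\dagger\end{pmatrix}^{-1}\begin{pmatrix}r_2^2U_1-r_1^2U_2&\ \ z_0(U_2-U_1)/\kappa\\ (W_1-W_2)/(\kappa z_0)&\ \ r_2^2W_1-r_1^2W_2\end{pmatrix}. \tag{4.2}$$

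### 4.2 Twist-Two CFFs from One Energy

We next use a single energy, as in [9], but only one cross section.

**Result 2.** *At fixed $(x_B,t,Q)$, and for all allowed beam energies with at most one exception, $\sigma^{\uparrow\uparrow}$ at that energy determines generic twist-two CFFs uniquely. The bound (3.3) holds.*

*Proof.* By (4.1), a degenerate variation $\delta A$ satisfies

$$u^\dagger\delta A\,\lambda(r^2/z_0)=0,\qquad w^\dagger\delta A\,\mu(r^2z_0)=0. \tag{4.3}$$

The vectors $\lambda(r^2/z_0)$ and $\mu(r^2z_0)$ form a basis, with determinant $1+\kappa^2r^4$. Equation (4.3) says that $\delta A$ has zero diagonal with respect to this basis and the basis $(u,w)$. Its solutions form a two-dimensional complex space $\mathcal P$, in which the singular matrices form two complex lines.

The variation of $S_r/(D\bar D)$ is $H_G+(1-r^2)(I+\bar I)$, where $G=A^\dagger\delta A+\delta A^\dagger A$ and

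$$H_G=|1-z_0z|^4\,\lambda^\dagger G\lambda+|z-z_0|^4\,\mu^\dagger G\mu,$$

$$I=\frac{1-z_0z}{\bar z-z_0}\,\beta_+^\dagger\delta A\,\lambda+\frac{z-z_0}{1-z_0\bar z}\,\beta_-^\dagger\delta A\,\mu .$$

**Rank.** On the circle, $|1-z_0z|^2$ and $|z-z_0|^2$ are Laurent polynomials with disjoint sets of zeros, $\{1/z_0,\,r^2z_0\}$ and $\{z_0,\,r^2/z_0\}$. If $H_G=0$, then $|z-z_0|^4$ divides $\lambda^\dagger G\lambda$, which has lower degree. So $\lambda^\dagger G\lambda=0$, and then $\mu^\dagger G\mu=0$. This gives

$$G_{12}=0,\qquad G_{11}+\kappa^2r^2G_{22}=\kappa^2r^2G_{11}+G_{22}=0,$$

and hence $G=0$. By (3.4), $\rho=4$ for invertible $\delta A$ and $\rho=3$ for $\delta A$ of rank one.

**One more linear constraint.** Let $e_1,e_2$ be the standard basis of $\mathbb C^2$ and set

$$\Phi=\kappa\,(g_+^\dagger\delta A\,e_2-g_-^\dagger\delta A\,e_1).$$

Using (2.5) for $\beta$, the leading term of $I$ is $\Phi z^2$ as $z\to\infty$ and $-\Phi\bar z^2$ as $z\to0$. At large $z$ we therefore have

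$$I+\bar I=2i\,(\mathrm{Im}\,\Phi)\,z^2+O(z),\qquad H_G=2i\kappa z_0^2\,(\mathrm{Im}\,G_{12})\,z^3+O(z^2).$$

If the total variation vanishes, the $z^3$ term forces $G$ to be real. Then $H_G$ has real coefficients, and the $z^2$ term forces $\mathrm{Im}\,\Phi=0$.

The complex-linear functional $\Phi$ vanishes on all of $\mathcal P$ only if it is a combination of the two functionals in (4.3). This requires constants $\alpha,\alpha'$ with

$$g_+=\alpha\,\frac{\kappa r^2}{z_0}\,u+\alpha'w,\qquad -g_-=\alpha u-\alpha'\kappa r^2z_0\,w .$$

Here $\alpha$ and $\alpha'$ are components of $-g_-$ and $g_+$ in the basis $(u,w)$, so they do not depend on $r$. If the relations held at two values of $r$, we would get $\alpha=\alpha'=0$, contradicting $g_+\neq0$.

Thus, for all but at most one energy, the invertible degenerate variations have dimension at most $3<4$. The singular ones have dimension at most $2<3$. The Lemma applies. ∎

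### 4.3 All Twelve Amplitudes from Three Energies

We now remove the twist-two approximation.

**Result 3.** *Under the assumptions of Section 2.1, $\sigma^{\uparrow\uparrow}$ at any three beam energies determines all twelve complex Compton amplitudes uniquely, provided that they lie outside a proper real algebraic subset of $\mathbb C^{12}$. The bound (3.3) holds.*

*Proof.* We bound $\rho(\delta)$ from below, describe the variations allowed by (3.2), and compare the two. Throughout,

$$\Pi(x)=\prod_{i=1}^3(x-r_i^2).$$

**Step 1: three circles retain all the quadratic information.** Write

$$\psi^\dagger\delta+\delta^\dagger\psi=\sum_{j,k=0}^3h_{jk}\,\bar z^jz^k,$$

and suppose that this vanishes on the three circles. Each nonconstant harmonic is a power of $r$ times a polynomial of degree at most two in $r^2$, so all off-diagonal $h_{jk}$ vanish. The constant harmonic must equal $h_{33}\Pi(r^2)$, so

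$$h_{00}=-r_1^2r_2^2r_3^2\,h_{33}.$$

On the other hand, (2.5) and the unitarity of $\Omega$ give $h_{33}=\kappa^2h_{00}$. Hence all $h_{jk}$ vanish, and $\rho(\delta)$ equals the rank of $\psi\mapsto(h_{jk})$.

**Step 2: a lower bound on the rank.** The matrix $\Omega$ has two orthogonal eigenspaces $E_e$ and $E_o$, each of complex dimension two. They consist of the vectors $(a,\pm ia)$ and have eigenvalues $\pm i$. Splitting $\psi_0=\psi_e+\psi_o$ gives

$$\psi(z)=(1+i\kappa z^3)\psi_e+(1-i\kappa z^3)\psi_o+z\psi_1+z^2\psi_2 .$$

The four scalar polynomials here form a basis of the cubics. We may therefore use the array $h_{\alpha\alpha'}=\psi_\alpha^\dagger\delta_{\alpha'}+\delta_\alpha^\dagger\psi_{\alpha'}$, with indices in $\{e,o,1,2\}$.

Define

$$\mathcal S=\mathrm{span}(\delta_e,\delta_o)=\mathrm{span}(\delta_0,\Omega\delta_0),\qquad n=\dim_{\mathbb C}\mathcal S,$$

and let $s$ be the complex dimension of the span of $\delta_1,\delta_2$ modulo $\mathcal S$.

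For $n\ge1$, let $\alpha$ run over the $n$ labels in $\{e,o\}$ with $\delta_\alpha\neq0$. We make three kinds of variation:

1. Varying $\psi_\alpha$ along $\delta_\alpha$ changes the $n$ real entries $h_{\alpha\alpha}$ arbitrarily.
2. Varying $\psi_1,\psi_2$ within $\mathcal S$ leaves those entries fixed, and changes the $2n$ complex entries $h_{\alpha1},h_{\alpha2}$ arbitrarily.
3. Varying $\psi_1,\psi_2$ orthogonally to $\mathcal S$ leaves all the preceding entries fixed. By (3.4), it changes the block $(h_{jk})_{j,k=1,2}$ with rank $4s-s^2$.

For $n=0$, the last block again has rank $4s-s^2$. In addition, the combinations $h_{ej}+h_{oj}=\psi_0^\dagger\delta_j$ depend only on $\psi_0$ and have real rank $2s$. Altogether,

$$\rho\ge5n+4s-s^2\quad(n\ge1),\qquad \rho\ge6s-s^2\quad(n=0). \tag{4.4}$$

**Step 3: the variations allowed by the linear constraints.** Let $\delta$ satisfy $R_1(r_i)=R_2(r_i)=0$ for $i=1,2,3$, and put

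$$X=\delta_-(z_0),\qquad Y=\delta_+(1/z_0).$$

A cubic with three prescribed zeros is fixed up to a constant, so (3.2) gives

$$u^\dagger\delta_+(z)+X^\dagger\beta_-(z)=m\,\Pi(z_0z),\qquad w^\dagger\delta_-(z)+Y^\dagger\beta_+(z)=m'\,\Pi(z/z_0). \tag{4.5}$$

Evaluating the first equation at $1/z_0$ and the second at $z_0$, we find

$$m=\frac{u^\dagger Y+X^\dagger w}{\Pi(1)},\qquad m'=\bar m .$$

Write $\delta_0=(a,b)$. The constant and cubic terms of (4.5), together with (2.5), give

$$\begin{aligned}u^\dagger a&=-X^\dagger g_-+m\Pi(0),&\qquad u^\dagger b&=X^\dagger g_++mz_0^3/\kappa,\\ w^\dagger a&=Y^\dagger g_--\bar m/(\kappa z_0^3),&\qquad w^\dagger b&=-Y^\dagger g_++\bar m\Pi(0).\end{aligned} \tag{4.6}$$

By (2.6), $\delta_0$ is a real-linear function of $(X,Y)\in\mathbb R^8$. We call this space the *base*.

If $X=Y=0$, then $\delta_0=\delta_3=0$. Moreover, $\delta_+$ is orthogonal to $u$ and $\delta_-$ is orthogonal to $w$. Two solutions over the same base point therefore differ by

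$$\gamma_1\,z(1-z_0z)\,T_1+\gamma_2\,z(z-z_0)\,T_2,\qquad T_1=(u^\perp,0),\quad T_2=(0,w^\perp). \tag{4.7}$$

Here $\gamma_1,\gamma_2\in\mathbb C$, and $u^\perp,w^\perp$ are fixed nonzero vectors orthogonal to $u,w$. Each *fiber* thus has dimension at most 4, and the allowed variations have dimension at most 12.

**Step 4: special subspaces of the base.** Imposing $m=0$ lowers the dimension of any real subspace by at most two. We use this for three bounds.

*(i) The condition $\delta_0\in E_e$, or $\delta_0\in E_o$, has dimension at most 4.* At $m=0$, inserting $b=\pm ia$ into (4.6) makes both $X$ and $Y$ orthogonal to $g_+\pm ig_-$. This vector is nonzero, because $g_\pm$ are real and $g_+\ne0$. So $X$ and $Y$ are multiples of one nonzero vector. That vector cannot be orthogonal to both $u$ and $w$, so $m=0$ imposes two independent real conditions. The part with $m=0$ has dimension at most 2, which proves the bound.

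*(ii) The condition $\delta_0=0$ has dimension at most 2.* If $g_+$ and $g_-$ are independent, (4.6) determines $X$ and $Y$ from $m$. If they are dependent, (4.6) gives

$$0=(X^\dagger g_+)(Y^\dagger g_-)-(X^\dagger g_-)(Y^\dagger g_+)=-|m|^2\left[\kappa^{-2}+\Pi(0)^2\right].$$

Then $m=0$, and we are inside the two-dimensional part found in (i).

*(iii) The condition $u^\dagger a=u^\dagger b=0$ has dimension at most 6.* The subspace $m=0$ has dimension 6, and $X$ takes all values on it. There $u^\dagger b=X^\dagger g_+=0$ imposes two further real conditions, which proves the bound. The same argument applies to $w^\dagger a=w^\dagger b=0$, with $Y$ in place of $X$.

**Step 5: special points in a fiber.** The space $\mathcal S$ is constant on each fiber. Modulo $\mathcal S$ we have $\delta(z)\equiv z\delta_1+z^2\delta_2$. Hence $s$ is also the dimension of the span of $\delta(z_0)$ and $\delta(1/z_0)$ modulo $\mathcal S$. By (4.7), after a rescaling of the $\gamma_i$, these two vectors are

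$$c_1+\gamma_1T_1,\qquad c_2+\gamma_2T_2,$$

where $c_1,c_2$ depend only on the base point.

Suppose first that $n\le1$. Then $T_1$ and $T_2$ are independent modulo $\mathcal S$, since a nonzero vector $(a,\pm ia)$ in their span would have $a$ orthogonal to both $u$ and $w$. The exterior product of the two vectors, taken modulo $\mathcal S$, therefore has a nonzero $\gamma_1\gamma_2$ term. Within a fiber, the set $s\le1$ has real dimension at most 2, and the set $s=0$ is at most a point.

Now suppose that $n=2$ and $s=0$. If neither $T_1$ nor $T_2$ lies in $\mathcal S$, the fiber contains at most one such point, giving total dimension at most 8. If $T_1\in\mathcal S$, then

$$\mathcal S=\mathrm{span}(T_1,\Omega T_1)=\{(a,b):u^\dagger a=u^\dagger b=0\}.$$

In this case $T_2\notin\mathcal S$, so $\gamma_2$ is fixed. By (iii) the total dimension is at most $6+2=8$. The case $T_2\in\mathcal S$ is the same.

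**Step 6: comparison.** Table 2 collects these bounds and the ranks from (4.4). The only omitted case, $n=s=0$, is $\delta=0$.

| $n$ | $s$ | Dimension (base + fiber), at most | $\rho$, at least |
|---|---|---|---|
| 2 | 1 or 2 | $8+4=12$ | 13 |
| 2 | 0 | $8+0$ or $6+2$, i.e. 8 | 10 |
| 1 | 2 | $4+4=8$ | 9 |
| 1 | 1 | $4+2=6$ | 8 |
| 1 | 0 | $4+0=4$ | 5 |
| 0 | 2 | $2+4=6$ | 8 |
| 0 | 1 | $2+2=4$ | 5 |

*Table 2. Semialgebraic sets covering all degenerate variations at three energies.*

In every row the dimension is smaller than the rank, so the Lemma applies. ∎

### 4.4 Limits of the Extraction

**Three energies are necessary for this observable.** Two energies give at most 22 real numbers for 24 unknowns. At a generic amplitude, $F'$ has locally constant rank. By the constant rank theorem, the amplitudes with the same data then contain a manifold of dimension at least two.

**Some target polarization is necessary.** For an unpolarized target, (2.8) holds with $\psi^\dagger\psi$ and $K$ replaced by spin traces, which have degree two in each of $z$ and $\bar z$. The remainder of $K$ modulo $\bar D$ contains five complex numbers. Everything else combines into $D\bar D$ times a real-valued polynomial with nine real parameters. The opposite beam helicity only reverses $\phi$. All energies together therefore give at most 19 real numbers at a fixed $(x_B,t,Q)$.

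**The exceptional set cannot be removed.** For a Hermitian $2\times2$ matrix $\Xi$, the amplitude

$$\psi=(\Xi\beta_-,\,-\Xi\beta_+)$$

satisfies (2.5) and has $K=0$. Its cross section depends only on $\Xi^2$. By (2.6), different $\Xi$ give different amplitudes. The choices $\Xi=\hat{\mathbf n}\cdot\boldsymbol\sigma$ thus form a sphere of amplitudes with identical $\sigma^{\uparrow\uparrow}$ at every energy. We have not described $Z$ explicitly, and the proof does not certify that a particular model amplitude avoids it.

**Uniqueness does not guarantee small errors.** Both $\kappa$ and $z_0$ are of order $1/Q$ at fixed $x_B$ and $t$. At the test point of [9], with $Q^2=2.3\ \text{GeV}^2$, $x_B=0.36$ and $t=-0.28\ \text{GeV}^2$, they are $\kappa\approx0.21$ and $z_0\approx0.19$. The inverse powers in (3.1) and (4.2) amplify experimental errors increasingly at large $Q$. We have not estimated the constant in (3.3) or performed any fits.

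Results 1 and 2 also rely on power-suppressed terms, which compete with the helicity-flip amplitudes that they neglect. Result 3 has no such truncation and is the appropriate statement for real data.

## 5 Conclusion

We have shown that a transversely polarized target is not needed, in principle, for a complete local extraction of the Compton amplitude. One helicity cross section at three beam energies generically fixes all 24 real parameters, with global uniqueness and Lipschitz stability. Three is the minimum number of energies for this observable.

In the twist-two approximation, the eight distributions used in [9] can be replaced by one, which generically determines the CFFs. Two distributions determine them always, and in closed form.

A transverse target should still improve the precision considerably, especially for $\mathcal E$. The next step is to quantify the errors attainable with longitudinal targets at moderate $Q^2$ and large $x_B$, where $\kappa$ is largest, including binning and radiative corrections.

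## A Virtual Compton Amplitude

Let $\varepsilon=i\sigma_2$ and $\langle ab\rangle=a^T\varepsilon b$. For a four-vector $v$, define

$$\hat v=v^0+\mathbf v\cdot\boldsymbol\sigma,\qquad \check v=v^0-\mathbf v\cdot\boldsymbol\sigma=\varepsilon\hat v^T\varepsilon^T,\qquad v\cdot v'=\tfrac12\mathrm{Tr}\,\check v\hat v' .$$

In our frame $\hat q=Q\,\mathrm{diag}(1/\kappa,-\kappa)$. By (2.1), $\lambda(z)$ is the spinor pointing along the beam, so $\hat k=c^2\lambda\lambda^\dagger$ for some $c>0$. The condition $k'^2=0$ fixes $c$, and subtracting $\hat q$ gives $\hat k'$:

$$c^2=\frac{Q}{\kappa(1-r^2)},\qquad \hat k'=c^2\lambda'^{*}\lambda'^{T},\qquad \lambda'(z)=\begin{pmatrix}z\\ \kappa\end{pmatrix}=z\,\lambda(1/z). \tag{A.1}$$

The trace of $\hat k$ gives (2.2). For the real photon,

$$\hat q'=\eta\eta^T,\qquad \eta=c'\lambda(z_0),\qquad c'^2Q\kappa(1-z_0^2)=Q^2+t,$$

where the last relation follows from $t=(q-q')^2$.

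The right-handed electron current is $c^2\ell$, where $v\cdot\ell=\lambda'^T\check v\lambda$. Explicitly,

$$\ell(z)=\kappa\,(0,1,i,0)+z\,(1+\kappa^2,0,0,1-\kappa^2)+\kappa z^2\,(0,1,-i,0). \tag{A.2}$$

The three coefficients are proportional to the three polarization vectors of the virtual photon. The conjugated polarization vectors of the outgoing photon are

$$\hat e_+=\frac{\sqrt2\,\zeta\eta^T}{\langle\eta\zeta\rangle},\qquad \hat e_-=\hat e_+^T. \tag{A.3}$$

Changing the reference spinor $\zeta$ only adds a multiple of $q'$. We define $V(z)$ as a constant multiple of $e_+^\mu T_{\mu\nu}\ell^\nu(z)$, where $T$ is the Compton tensor.

Let $P$ be the reflection in the hadronic plane. It transposes $\hat v$ and acts on the canonical nucleon spin states as $\varepsilon$, up to a common phase. We have $e_-=Pe_+$ and $\ell(z)=z^2P\ell(1/z)$. Parity therefore gives the negative-helicity amplitude as

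$$z^2\,\varepsilon V(1/z)\,\varepsilon^{-1}. \tag{A.4}$$

A target polarized along the beam has spinor $\lambda/\sqrt{1+\kappa^2r^2}$, and $\varepsilon^{-1}\lambda=\mu$. The remaining unitary factor $\varepsilon$ drops out of the sum over final spins. This yields the polynomials in (2.3).

For $\zeta=\lambda'(z_0)$, the vector $e_+$ is orthogonal to both $q$ and $q'$. A helicity-conserving amplitude is then a constant matrix times

$$e_+\cdot\ell\ \propto\ \langle\lambda'(z)\,\eta\rangle\,\langle\zeta\,\lambda(z)\rangle\ \propto\ (1-z_0z)^2,$$

which is (2.7).

## B Bethe-Heitler Amplitude

Let $J^\mu$ be the elastic nucleon current, regarded as a matrix in nucleon spin. The two BH diagrams give

$$L_\pm=c^2\lambda'^T\left[\frac{\check e_\pm(\hat k'+\hat q')\check J}{2k'\cdot q'}-\frac{\check J(\hat k-\hat q')\check e_\pm}{2k\cdot q'}\right]\lambda . \tag{B.1}$$

We use

$$2k\cdot q'=c^2|\langle\eta\lambda\rangle|^2,\qquad 2k'\cdot q'=c^2|\langle\eta\lambda'\rangle|^2,$$

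$$\langle\eta\lambda\rangle=c'\kappa(z-z_0),\qquad \langle\eta\lambda'\rangle=c'\kappa(1-z_0z).$$

For $L_+$, choose $\zeta=\lambda$. The second term of (B.1) vanishes, and in the first we substitute $k'+q'=k-\Delta$ and use $\lambda^T\varepsilon\hat k=0$. For $L_-$, choose $\zeta=\lambda'$. The first term vanishes, and in the second we substitute $k-q'=k'+\Delta$ and use $\hat k'\varepsilon\lambda'=0$. The results are

$$L_+=-\frac{\sqrt2\,B(z)}{c'^2\kappa^2D},\qquad L_-=\frac{\sqrt2\,\lambda'^T\check J\hat\Delta\varepsilon\lambda'}{c'^2\kappa^2\bar D},\qquad B(z)=\lambda^T\varepsilon\hat\Delta\check J\lambda . \tag{B.2}$$

Transpose the lepton indices in $L_-$, and use $\hat\Delta^T=\hat\Delta$ and $PJ=\varepsilon J\varepsilon^{-1}$, where $\varepsilon$ now acts on nucleon spin. This gives

$$L_-=-\frac{\sqrt2\,z^2\,\varepsilon B(1/z)\varepsilon^{-1}}{c'^2\kappa^2\bar D},$$

which has the same form as (A.4).

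Up to a common coupling and a relative sign set by the lepton charge, the full amplitude is

$$\frac{L_\pm}{t}+\frac{c^2}{Q^2}\,e_\pm^\mu T_{\mu\nu}\ell^\nu .$$

We factor out $-\mathcal Nc^2$ and absorb the remaining $z$-independent constant into $V$. This proves (2.4), with

$$\mathcal N=\frac{\sqrt2\,(1-z_0^2)}{t\,(Q^2+t)},\qquad \mathcal W=\frac{\alpha_{\rm EM}^3x_By^2}{16\pi^2Q^4\sqrt{1+\gamma^2}}\;\frac{\mathcal N^2c^4}{1+\kappa^2r^2},$$

in the five-fold normalization of [9], where $y=Q^2/(2ME_bx_B)$.

It remains to prove (2.6). Rotate within the hadronic plane so that $\mathbf p'$ lies along the third axis. This acts on spinors by a real orthogonal matrix, and we call the new components $(\lambda_1,\lambda_2)$. With $\sinh\omega=\sqrt\tau$ and $\Lambda=\mathrm{diag}(e^\omega,e^{-\omega})$,

$$\hat p'=M\Lambda^2,\qquad \hat\Delta=2M\sqrt\tau\,\mathrm{diag}(e^\omega,-e^{-\omega}).$$

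The Gordon decomposition of the current reads

$$J\cdot v=MG_M(\Lambda\check v+\Lambda^{-1}\hat v)-F_2\cosh\omega\;(p+p')\cdot v .$$

The matrix $B$ is $J\cdot v$ evaluated at $\hat v=2\lambda\lambda^T\varepsilon\hat\Delta$. Using $G_E=G_M-(1+\tau)F_2$, we obtain

$$B=-8M^2\sqrt\tau\begin{pmatrix}G_E\lambda_1\lambda_2&-\sqrt\tau\,e^{-\omega}G_M\lambda_1^2\\ \sqrt\tau\,e^{\omega}G_M\lambda_2^2&G_E\lambda_1\lambda_2\end{pmatrix}, \tag{B.3}$$

$$\det B=64M^4\tau\,(G_E^2+\tau G_M^2)\,\lambda_1^2\lambda_2^2 .$$

Thus $B(z)$ has real coefficients, and it is invertible unless $\lambda(z)$ points along $\pm\mathbf p'$. The spinors $\lambda(0)$ and $\lambda(z_0)$ point along $\mathbf q$ and $\mathbf q'$, and neither of these is collinear with $\mathbf p'$. Hence $g_+=B(0)\lambda(0)\neq0$, and

$$\det(u,w)=\det\!\big[B(z_0)\lambda(z_0),\ z_0^{-2}B(z_0)\mu(1/z_0)\big]=\frac{1+\kappa^2}{z_0^2}\det B(z_0)\neq0 .$$

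## References

[1] D. Müller, D. Robaschik, B. Geyer, F.-M. Dittes and J. Hořejši, Fortsch. Phys. 42 (1994) 101.

[2] X. Ji, Phys. Rev. Lett. 78 (1997) 610; Phys. Rev. D 55 (1997) 7114.

[3] M. Burkardt, Int. J. Mod. Phys. A 18 (2003) 173.

[4] A. V. Belitsky, D. Müller and Y. Ji, *Compton scattering: from deeply virtual to quasi-real*, arXiv:1212.6674.

[5] M. Guidal, Eur. Phys. J. A 37 (2008) 319.

[6] K. Kumerički, D. Müller and M. Murray, *HERMES impact for the access of Compton form factors*, arXiv:1301.1230.

[7] M. Diehl, T. Gousset, B. Pire and J. P. Ralston, *Testing the handbag contribution to exclusive virtual Compton scattering*, hep-ph/9706344.

[8] A. V. Belitsky, D. Müller and A. Kirchner, *Theory of deeply virtual Compton scattering on the nucleon*, hep-ph/0112108, in particular Section 5.2.2.

[9] K. Shiells, Y. Guo and X. Ji, *On extraction of twist-two Compton form factors from DVCS observables through harmonic analysis*, arXiv:2112.15144.

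[10] Y. Guo et al., *Generalized parton distributions through universal moment parameterization: non-zero skewness case*, arXiv:2302.07279.

[11] D. Q. Adams et al., *Likelihood and correlation analysis of Compton form factors for deeply virtual exclusive scattering on the nucleon*, arXiv:2410.23469.

[12] J.-W. Qiu, N. Sato and Z. Yu, *New framework for extracting GPDs from exclusive photon electroproduction*, arXiv:2511.20402.

[13] M. Ranjan, B. B. Le and D. Keller, *Which DVCS observables constrain Compton form factors?*, arXiv:2612.15634.

[14] M. Defurne et al., *A glimpse of gluons through deeply virtual Compton scattering on the proton*, arXiv:1703.09442.

[15] F. Georges et al., *Deeply virtual Compton scattering cross section at high Bjorken $x_B$*, arXiv:2201.03714.

[16] M. Diehl and S. Sapeta, *On the analysis of lepton scattering on longitudinally or transversely polarized protons*, hep-ph/0503023.

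[17] R. Balan, P. Casazza and D. Edidin, Appl. Comput. Harmon. Anal. 20 (2006) 345.

[18] M. Huang, Y. Rong, Y. Wang and Z. Xu, *Almost everywhere generalized phase retrieval*, arXiv:1909.08874.

[19] V. M. Braun, A. N. Manashov, D. Müller and B. M. Pirnay, Phys. Rev. D 89 (2014) 074022.

[20] Y. Guo, X. Ji and K. Shiells, JHEP 12 (2021) 103.

[21] Z. Xu, D.-H. Zhang and L. Chang, Nucl. Phys. B 291 (1987) 392.

[22] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer (1998), Section 2.8.
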